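\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition*}{Definition}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\eps}{\varepsilon}
\newcommand{\Pe}{P_{\rm e}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\cE}{\mathcal{E}}
\DeclareMathOperator{\BEC}{BEC}
\DeclareMathOperator{\GL}{GL}

\title{Polar Codes with Large Kernels:\\ A Short Proof of Near-Optimal Scaling}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Fazeli, Hassani, Mondelli, and Vardy proved that, on the binary erasure channel, polar codes built from a random $\ell\times\ell$ binary kernel have a scaling exponent that tends to the optimal value $2$ as $\ell$ grows. We give a short, elementary proof of their theorem. It rests on a single inequality, valid for every bit-channel and every erasure probability, which follows from a first-moment count and one Chernoff bound. The argument needs no enumeration of subspaces, no separate analysis of very good and very bad channels, and no martingale limit. It shows that all but a $1/\ell$ fraction of the nonsingular kernels have scaling exponent at most $2+(2+o(1))\log\log\ell/\log\ell$, with explicit constants. The codes have construction complexity $O(n)$ and encoding/decoding complexity $O(n\log n)$.
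\end{abstract}

\section{Introduction}

Reliable communication is possible at every rate below capacity~\cite{Shannon}, but the block length $n$ must grow as the gap to capacity $\eps$ shrinks. A family of codes has \emph{scaling exponent} at most $\mu$ if, for each fixed error probability, $n=O(1/\eps^{\mu})$ suffices. Fazeli, Hassani, Mondelli, and Vardy~\cite{FHMV} showed that on the binary erasure channel (BEC) one can come arbitrarily close to the optimal exponent $2$ with quasi-linear complexity, by using polar codes with one large random kernel.

This paper gives a much shorter proof of that theorem. Everything we use is proved below, and the references serve only for context and credit. As in~\cite{FHMV}, the kernels are far too large to be used in practice.

The rest of this section states the result and recalls the construction. Section~\ref{sec:outline} outlines the argument. Section~\ref{sec:main} reduces the main theorem to a bound on one step of polarization, and Section~\ref{sec:kernel} proves that bound. Section~\ref{sec:disc} discusses extensions and open problems. Throughout, $\log$ is to base $2$ and $[\ell]=\{1,\dots,\ell\}$.

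\subsection{Background and context}

On a nontrivial BEC, the exponent $2$ cannot be improved, and random codes attain it~\cite{Strassen,PPV}. The polar codes of Ar{\i}kan~\cite{Arikan} can be decoded in time $O(n\log n)$, but their exponent on the BEC is about $3.63$~\cite{HAU,MHU}. Korada, \c{S}a\c{s}o\u{g}lu, and Urbanke~\cite{KSU} extended the construction to $\ell\times\ell$ kernels, and specific kernels with smaller exponents were found in~\cite{FV,YFV}.

Pfister and Urbanke~\cite{PU} proved that Reed--Solomon kernels approach the exponent $2$ on the $q$-ary erasure channel as $q$ grows. The binary case was conjectured in~\cite{Hassani} and settled in~\cite{FHMV}. Guruswami, Riazanov, and Ye~\cite{GRY} then treated all binary-input memoryless symmetric channels, and Wang and Duursma~\cite{WD} treated all discrete memoryless channels. These two works let the kernel vary from one bit-channel to another (see also~\cite{WG}). In the theorem considered here, a single kernel must work for all erasure probabilities at once.

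\subsection{The main result: near-optimal scaling with quasi-linear complexity}

For $\delta\in(0,1]$, put $\ell_0(\delta)=\lceil (2/\delta)^{100/\delta}\rceil$.

\begin{theorem}\label{thm:intro}
Let $W$ be a binary erasure channel with capacity $I(W)$, and let $\delta\in(0,1]$, $\Pe\in(0,1)$, and $0<R<I(W)$. There is a binary linear code of rate at least $R$ and error probability at most $\Pe$ on $W$ whose block length satisfies
\[
n\ \le\ \frac{\ell_0(\delta)}{\Pe\,\bigl(I(W)-R\bigr)^{2+\delta}}.
\]
Its construction complexity is $O(n)$ and its encoding/decoding complexity is $O(n\log n)$, with implied constants that depend only on $\delta$.
\end{theorem}

This is Theorem~1 of~\cite{FHMV}, with $1/\Pe$ in place of the larger constant $(1+2/\Pe)^3$. Our $\ell_0(\delta)$ is $O(\exp(\delta^{-1.01}))$, as required there. Following~\cite{FHMV}, we measure construction complexity in arithmetic operations on erasure probabilities. The precise statement, which covers almost all kernels of every size $\ell\ge\ell_0(\delta)$, is Theorem~\ref{thm:main}.

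\subsection{A primer on polar codes}\label{sec:primer}

The material here is standard~\cite{Arikan,KSU}. Write $\BEC(z)$ for the channel with erasure probability $z$ and capacity $1-z$. Fix a kernel $K\in\GL(\ell,\F_2)$. Suppose that a row vector $u\in\F_2^\ell$ is encoded as $uK$, and that the coordinates in a \emph{pattern} $\cE\subseteq[\ell]$ are erased.

\begin{definition*}
The pattern $\cE$ \emph{hides} the index $i$ if $u_i$ is not determined by $u_1,\dots,u_{i-1}$ and the coordinates of $uK$ outside $\cE$. We write $f_i(z)$ for the probability that the pattern produced by $\ell$ uses of $\BEC(z)$ hides $i$.
\end{definition*}

Each $f_i$ is a polynomial of degree at most $\ell$. For uniform $u$, linearity shows that a hidden bit is uniform given the known data. If $y$ is the channel output, the chain rule for entropy therefore gives
\begin{equation}\label{eq:mean}
\sum_{i=1}^{\ell} f_i(z)\ =\ H(u\mid y)\ =\ H(uK\mid y)\ =\ \ell z .
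\end{equation}

A polar code of length $n=\ell^m$ encodes $u\in\F_2^n$ as $uK^{\otimes m}$. The bits of $u$ in an \emph{information set} carry data, and the others are frozen to zero. To describe the decoder, cut $u$ into consecutive blocks $u^{(1)},\dots,u^{(\ell)}$, and let $C$ be the $(n/\ell)\times\ell$ array whose $i$-th column is $u^{(i)}K^{\otimes(m-1)}$. The codeword is $CK$, read column by column.

The successive-cancellation decoder finds the columns of $C$ in order. Knowing the first $i-1$ columns, it recovers by Gaussian elimination the $i$-th entry of each row whose erasure pattern does not hide $i$. It then decodes column $i$ recursively. Different rows have independent patterns, so column $i$ is seen through independent copies of $\BEC(f_i(z))$. By induction, when all earlier bits are supplied, the bit of $u$ with index $(i_1,\dots,i_m)\in[\ell]^m$ is erased with probability $f_{i_m}\circ\dots\circ f_{i_1}(z)$. Let $Z_m$ be the erasure probability of a uniformly random one of these $n$ \emph{bit-channels}. Then
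\begin{equation}\label{eq:process}
Z_0=z,\qquad Z_{k}=f_{B_k}(Z_{k-1}),\qquad B_1,B_2,\dots\ \text{independent and uniform on }[\ell],
\end{equation}
and \eqref{eq:mean} gives $\E Z_m=z$.

We take as information set all bit-channels with erasure probability at most $\Pe/n$. The decoder fails only if one of them is erased. By the union bound,
\begin{equation}\label{eq:code}
\text{this code has rate }\ \P\{Z_m\le \Pe/n\}\ \text{ and error probability at most }\Pe .
\end{equation}
For fixed $\ell$, the encoder and the decoder both run in time $T(n)=\ell\,T(n/\ell)+O(n)$, which is $O(n\log n)$. Finding the information set takes $\ell+\ell^2+\dots+\ell^m\le 2n$ evaluations of the fixed polynomials $f_i$, followed by $n$ comparisons.

\subsection{On earlier analyses of the rate of polarization}

The proof in~\cite{FHMV} computes the average of $f_i$ over all kernels exactly, in terms of Gaussian binomial coefficients, and estimates the result from both sides. It then establishes a sharp threshold for $z\in[\ell^{-2},1-\ell^{-2}]$ and gives a different argument for the two remaining intervals. Finally, it passes to the rate of the code through the limit of the martingale $Z_m$ and results on the error exponent. We replace the exact computation by a union bound (Lemma~\ref{lem:first}), the three intervals by one inequality (Proposition~\ref{prop:key}), and the limit argument by the elementary inequality~\eqref{eq:indicator}.

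Several ingredients are borrowed. Tracking a power of $z(1-z)$ is the method of~\cite{HAU,MHU}. The power $1/\log\ell$ comes from~\cite{FHMV}, as does the use of Markov's inequality for each index and each number of erasures. The closest antecedent after~\cite{FHMV} is~\cite{PU}, which sums Gaussian tail bounds over the bit-channels of a Reed--Solomon kernel and also avoids martingale limits. The count in Lemma~\ref{lem:first} is the classical one for random linear codes on the BEC~\cite{Elias}. Applying such a count to the inverse kernel as well is an idea used in~\cite{WD}, and truncating a union bound at $1$ before exponential tilting is in the spirit of Gallager~\cite{Gallager}. Our contribution is Proposition~\ref{prop:key} and the short route to the theorem that it provides.

\section{Outline of the Proof}\label{sec:outline}

For $\ell\ge2$, set
\[
\alpha=\frac{1}{\log \ell},\qquad g(z)=\bigl(z(1-z)\bigr)^{\alpha}.
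\]
Note that $0<\alpha\le1$ and $\ell^{\alpha}=2$.

\medskip\noindent
{\bf Step 1: What a bound may lose.}
We want one step of \eqref{eq:process} to shrink the mean of $g$ by a factor close to $\ell^{-1/2}$. Since $\ell^\alpha=2$, a polynomial factor in $\ell$ lost in bounding $f_i(1-f_i)$ costs only a constant. Crude estimates therefore suffice, provided that they keep the full factor $z(1-z)$.

\medskip\noindent
{\bf Step 2: One inequality for all erasure probabilities.}
For a random kernel, $s$ erasures rarely hide an index much larger than $s$, and rarely fail to hide one much smaller than $s$. We extract a factor $z$ from $f_i(z)$ and a factor $1-z$ from $1-f_i(z)$ by shifting the index of a binomial sum. A Chernoff bound then shows that $f_i(1-f_i)/(z(1-z))$ is at most a polynomial in $\ell$ times a Gaussian in $i$ of width $O(\sqrt{\ell})$.

\medskip\noindent
{\bf Step 3: The scaling law.}
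Raising this bound to the power $\alpha$ and averaging over $i$ gives the factor $O(\sqrt{(\log\ell)/\ell})$. The capacity of a frozen bit-channel is controlled by its value of $g$, so the gap to capacity is $n^{-1/2+o(1)}$, where the $o(1)$ term vanishes as $\ell$ grows.

\section{Main Result}\label{sec:main}

Define $\mu(\ell)$ by
\begin{equation}\label{eq:mu}
\ell^{-1/\mu(\ell)}\ =\ 640\sqrt{\frac{\log\ell}{\ell}},
\qquad\text{so that}\qquad
\mu(\ell)\ =\ 2+(2+o(1))\frac{\log\log\ell}{\log\ell}.
\end{equation}
If $\delta\in(0,1]$ and $\ell\ge\ell_0(\delta)$, then $2<\mu(\ell)\le2+\delta$. Indeed, $y=\delta\log\ell$ is at least $100+100\log(1/\delta)$, so
\[
6\log\bigl(640\sqrt{\log\ell}\,\bigr)\ \le\ 56+3\log y+3\log(1/\delta)\ \le\ (0.56+0.2+0.03)\,y\ \le\ \delta\log\ell .
\]
This gives $1/2>1/\mu(\ell)\ge 1/2-\delta/6\ge1/(2+\delta)$.

\begin{theorem}[Near-optimal scaling for almost all kernels]\label{thm:main}
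Let $\delta\in(0,1]$ and $\ell\ge\ell_0(\delta)$, and choose $K$ uniformly from $\GL(\ell,\F_2)$. With probability at least $1-1/\ell$, the following holds for all $z\in[0,1)$, $\Pe\in(0,1)$, and $0<R<1-z$. There is a polar code with kernel $K$ and rate at least $R$ whose error probability on $\BEC(z)$ under successive-cancellation decoding is at most $\Pe$, and whose block length satisfies
\[
n\ \le\ \frac{\ell}{\Pe\,(1-z-R)^{\mu(\ell)}}\ \le\ \frac{\ell}{\Pe\,(1-z-R)^{2+\delta}}.
\]
\end{theorem}

Theorem~\ref{thm:intro} follows by fixing one such kernel of size $\ell_0(\delta)$ and using the complexity bounds of Section~\ref{sec:primer}. We deduce Theorem~\ref{thm:main} from a statement about the process \eqref{eq:process}.

\begin{theorem}[Scaling of the polarization process]\label{thm:process}
Let $\ell$ and $K$ be as in Theorem~\ref{thm:main}. With probability at least $1-1/\ell$ over $K$, for all $z\in[0,1]$, $\Pe\in(0,1)$, and $m\ge1$,
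\[
\P\{Z_m\le\Pe\,\ell^{-m}\}\ \ge\ 1-z-\Pe^{-\alpha}\,\ell^{-m/\mu(\ell)} .
\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Put $\eps=1-z-R$ and $N=(\Pe^{-\alpha}/\eps)^{\mu(\ell)}>1$, and let $n=\ell^m$ be the least power of $\ell$ with $n\ge N$. By Theorem~\ref{thm:process}, the code in \eqref{eq:code} has rate at least $1-z-\eps=R$. Since $\alpha\mu(\ell)\le 1$, we have $n\le\ell N\le \ell\,\Pe^{-1}\eps^{-\mu(\ell)}$.
\end{proof}

Theorem~\ref{thm:process} in turn follows from a bound on a single step, which we prove in Section~\ref{sec:kernel}. The corresponding bound in~\cite{FHMV} is $\lambda=O(\ell^{-1/2}\log\ell)$.

\begin{theorem}[One-step contraction]\label{thm:step}
Let $\ell\ge2$, and choose $K$ uniformly from $\GL(\ell,\F_2)$. With probability at least $1-1/\ell$, for all $z\in[0,1]$,
\[
\frac1\ell\sum_{i=1}^{\ell}g\bigl(f_i(z)\bigr)\ \le\ \lambda\, g(z),
\qquad\text{where}\quad \lambda=320\sqrt{\frac{\log\ell}{\ell}}.
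\]
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:process}]
Fix a kernel that satisfies the conclusion of Theorem~\ref{thm:step}. Iterating it gives $\E\, g(Z_m)\le\lambda^m g(z)\le\lambda^m$. For all $\theta>0$ and $p\in[0,1]$,
\begin{equation}\label{eq:indicator}
\mathbf 1\{p\le\theta\}\ \ge\ 1-p-\theta^{-\alpha}g(p).
\end{equation}
This is clear if $p\le\theta$, and otherwise $\theta^{-\alpha}g(p)\ge(1-p)^\alpha\ge1-p$. Put $p=Z_m$ and take expectations, using $\E Z_m=z$:
\begin{equation}\label{eq:rate}
\P\{Z_m\le\theta\}\ \ge\ 1-z-\theta^{-\alpha}\lambda^m .
\end{equation}
For $\theta=\Pe\,\ell^{-m}$, the last term is $\Pe^{-\alpha}(2\lambda)^m=\Pe^{-\alpha}\ell^{-m/\mu(\ell)}$ by \eqref{eq:mu}.
\end{proof}

\section{Proof of Theorem~\ref{thm:step}: One-Step Contraction}\label{sec:kernel}

The following inequality is the core of the paper.

\begin{proposition}\label{prop:key}
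Let $\ell\ge2$, and choose $K$ uniformly from $\GL(\ell,\F_2)$. With probability at least $1-1/\ell$, for all $i\in[\ell]$ and $z\in[0,1]$,
\[
f_i(z)\bigl(1-f_i(z)\bigr)\ \le\ 2\ell^5\,e^{-(i-c)^2/(4\ell)}\;z(1-z),
\qquad\text{where}\quad c=1+(\ell-1)z .
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:step}]
Raise the inequality to the power $\alpha$ and sum over $i$. The constant becomes $(2\ell^5)^\alpha\le\ell^{6\alpha}=64$. The sum of a nonnegative unimodal function over the integers is at most its maximum plus its integral, so
\[
\sum_{i=1}^{\ell}e^{-\alpha(i-c)^2/(4\ell)}\ \le\ 1+\sqrt{4\pi\ell/\alpha}\ \le\ 5\sqrt{\ell\log\ell}.
\]
Dividing by $\ell$ gives the theorem.
\end{proof}

\subsection{Decodability under a random kernel}

\begin{lemma}\label{lem:first}
For every $i\in[\ell]$ and $\cE\subseteq[\ell]$, and for $K$ uniform in $\GL(\ell,\F_2)$,
\[
\P\{\cE\text{ hides }i\}\le 2^{|\cE|-i},
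\qquad
\P\{\cE\text{ does not hide }i\}\le 2^{i-1-|\cE|}.
\]
\end{lemma}

\begin{proof}
For a fixed nonzero row vector $u$ and a fixed nonzero column vector $v$, each of $uK$ and $K^{-1}v$ is a uniform nonzero vector. Such a vector vanishes on $r$ given coordinates with probability $(2^{\ell-r}-1)/(2^\ell-1)\le2^{-r}$.

Suppose that $\cE$ hides $i$. Then two inputs agree on all the known data and differ in position $i$. Their difference is a vector $u=(0,\dots,0,1,*,\dots,*)$, with the $1$ in position $i$, such that $uK$ vanishes outside $\cE$. There are $2^{\ell-i}$ candidates for $u$, so the probability is at most $2^{\ell-i}\,2^{-(\ell-|\cE|)}$.

Suppose that $\cE$ does not hide $i$. Then the linear form $u_i$ is a linear combination of the known forms. That is, there are coefficients $v_j,w_j$ with
\[
u_i+\sum_{j<i}v_ju_j\ =\ \sum_{j\notin\cE}w_j\,(uK)_j\qquad\text{for all }u\in\F_2^\ell .
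\]
Hence $K^{-1}v$ vanishes on $\cE$ for the vector $v=(v_1,\dots,v_{i-1},1,0,\dots,0)^{\mathsf T}$. There are $2^{i-1}$ candidates for $v$, so the probability is at most $2^{i-1}\,2^{-|\cE|}$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:key}}

For $i,s\in[\ell]$, let $a_{i,s}$ be the fraction of patterns of size $s$ that hide $i$, and let $b_{i,s}$ be the fraction of patterns of size $s-1$ that do not hide $i$. By Lemma~\ref{lem:first}, their means over $K$ are at most $2^{s-i}$ and $2^{i-s}$, respectively. Markov's inequality and a union bound over $2\ell^2$ events show that, with probability at least $1-1/\ell$,
\begin{equation}\label{eq:good}
a_{i,s}\le 2\ell^3\,2^{s-i}
\quad\text{and}\quad
b_{i,s}\le 2\ell^3\,2^{i-s}
\qquad\text{for all }i,s\in[\ell].
\end{equation}
These conditions do not involve $z$. Fix any kernel that satisfies them, and fix $i$ and $z$.

Let $S$ be one plus a binomial variable with parameters $\ell-1$ and $z$. Thus $\E S=c$ and $\P\{S=s\}=\binom{\ell-1}{s-1}z^{s-1}(1-z)^{\ell-s}$. The empty pattern hides no index, and the full pattern hides every index. Moreover, $\binom{\ell}{s}$ and $\binom{\ell}{s-1}$ are both at most $\ell\binom{\ell-1}{s-1}$ for $s\in[\ell]$. Therefore
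\begin{equation}\label{eq:shift}
\begin{aligned}
f_i(z)&=\sum_{s=1}^{\ell}a_{i,s}\binom{\ell}{s}z^{s}(1-z)^{\ell-s}&&\le\ \ell z\;\E\, a_{i,S},\\
1-f_i(z)&=\sum_{s=1}^{\ell}b_{i,s}\binom{\ell}{s-1}z^{s-1}(1-z)^{\ell-s+1}&&\le\ \ell(1-z)\;\E\, b_{i,S}.
\end{aligned}
\end{equation}

Put $t=(i-c)/(2\ell)$, so that $|t|\le1/2<\ln2$. We use \eqref{eq:good} together with $a_{i,s},b_{i,s}\le1$. If $t\ge0$, then for every $s$,
\[
a_{i,s}\ \le\ 2\ell^3\min\{1,2^{s-i}\}\ \le\ 2\ell^3e^{t(s-i)}.
\]
If $t\le0$, then in the same way $b_{i,s}\le2\ell^3\min\{1,2^{i-s}\}\le2\ell^3e^{t(s-i)}$. In either case, one of the two expectations in \eqref{eq:shift} is at most $2\ell^3\,\E e^{t(S-i)}$ and the other is at most $1$. Multiplying the two lines gives
\[
f_i(z)\bigl(1-f_i(z)\bigr)\ \le\ 2\ell^5\,z(1-z)\;\E e^{t(S-i)} .
\]
Finally, $1+z(e^t-1)\le e^{z(t+t^2)}$, because $e^t-1\le t+t^2$ for $|t|\le1$. Hence
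\[
\E e^{t(S-i)}\ =\ e^{t(1-i)}\bigl(1+z(e^t-1)\bigr)^{\ell-1}\ \le\ e^{t(c-i)+\ell t^2}\ =\ e^{-(i-c)^2/(4\ell)} .
\]
This proves Proposition~\ref{prop:key}, and with it Theorems~\ref{thm:intro}--\ref{thm:step}.\qed

\section{Discussion and Open Problems}\label{sec:disc}

We close with two by-products of the proof and two questions that it leaves open.

\medskip\noindent
$\bullet$ \emph{Polynomially small error probability.}
Fix $\gamma>0$ and take $\theta=n^{-1-\gamma}$ in \eqref{eq:rate}. The resulting code has error probability at most $n^{-\gamma}$ and gap to capacity at most $(2^{1+\gamma}\lambda)^m$. The same kernels thus still achieve the exponent $2+O_\gamma(\log\log\ell/\log\ell)$. This confirms the strengthening remarked on in~\cite{FHMV}.

\medskip\noindent
$\bullet$ \emph{Finding a kernel.}
The distribution of $K$ enters only through the first sentence of the proof of Lemma~\ref{lem:first}. As in Wozencraft's ensemble~\cite{Massey}, one may instead take $K=K_x$, the matrix of multiplication by a uniform nonzero $x\in\F_{2^\ell}$ in a fixed basis. Indeed, $K_x-K_{x'}$ is invertible for $x\ne x'$, and $K_x^{-1}=K_{1/x}$. So $x\mapsto uK_x$ and $x\mapsto K_x^{-1}v$ are bijections onto the nonzero vectors, and all our theorems hold for this ensemble of $2^\ell-1$ kernels. Testing \eqref{eq:good} for each of them finds a suitable kernel deterministically in time $4^{\ell}\ell^{O(1)}$. We do not know how to find one in time polynomial in $\ell$.

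\medskip\noindent
$\bullet$ \emph{Other channels.}
Our argument uses the fact that every bit-channel of a BEC is again a BEC, so that the finitely many conditions \eqref{eq:good} control all of them. It would be interesting to have a comparably short proof of the results of~\cite{GRY,WD} for general channels.

\end{document}
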